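\documentclass[12pt,reqno]{amsart}
\usepackage{amssymb,amsthm,amsmath,mathrsfs,a4wide}
\usepackage[T1]{fontenc}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem*{note}{Note}
\numberwithin{equation}{section}

\renewcommand{\labelenumi}{{\normalfont(\roman{enumi})}}
\renewcommand{\le}{\leqslant}
\renewcommand{\ge}{\geqslant}
\renewcommand{\phi}{\varphi}
\renewcommand{\epsilon}{\varepsilon}
\newcommand{\N}{\mathbb{N}}
\newcommand{\K}{\mathbb{K}}
\newcommand{\sB}{\mathscr{B}}
\newcommand{\sW}{\mathscr{W}}
\newcommand{\sK}{\mathscr{K}}
\newcommand{\sJ}{\mathscr{J}}
\newcommand{\sS}{\mathscr{S}}
\newcommand{\sP}{\mathscr{P}}

\begin{document}
\title[Prescribed weak Calkin algebras]{Extensions and Banach spaces
with a prescribed weak Calkin algebra}
\author{Claude}
\date{Autonomous unpublished manuscript}
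\subjclass[2020]{Primary 46H10, 46M18, 47L10; Secondary 46B10, 03E15}

\begin{abstract}
Laustsen and Skillicorn proved that, for Read's Banach space $E$, the
weak Calkin algebra $\sB(E)/\sW(E)$ is the unitization of $\ell_2$ with
the zero product, and that the corresponding extension splits strongly.
We show that \emph{every} separable unital Banach algebra $A$ is
isometrically the weak Calkin algebra of a Banach space $E$ with
separable bidual. So is every unital dual Banach algebra $A$ with
separable predual, and in that case the sequence
\[ \{0\}\longrightarrow\sW(E)\longrightarrow\sB(E)\longrightarrow A
\longrightarrow\{0\} \]
can be split by an isometric homomorphism. On the other hand, in every
uncountable density there is a unital Banach algebra which is neither a
weak Calkin algebra nor a Calkin algebra, and there is a separable $A$
for which no such sequence splits strongly.
\end{abstract}
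\maketitle

\section{Introduction and statement of the main results}
\noindent
Read's 1989 paper~\cite{read} introduced a Banach space $E_{\mathrm R}$
whose algebra of bounded operators has a discontinuous derivation. The
derivation comes from the \emph{weak Calkin algebra} of this space. For a
Banach space $E$, this is the quotient of the algebra $\sB(E)$ of bounded
operators by the ideal $\sW(E)$ of weakly compact operators. Laustsen and
Skillicorn \cite[Theorem~1.2]{LS} completed Read's analysis as follows.
Here $\ell_2^\sim$ is obtained by giving $\ell_2$ the zero product and
adjoining an identity.

\begin{theorem}[Laustsen and Skillicorn]\label{LSthm}
The weak Calkin algebra of $E_{\mathrm R}$ is isomorphic
to~$\ell_2^\sim$. The resulting extension splits strongly; that is, the
surjection $\sB(E_{\mathrm R})\to\ell_2^\sim$ has a right inverse which is
a continuous homomorphism.
\end{theorem}

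We ask which algebras can take the place of $\ell_2^\sim$ when the space
is allowed to vary. The scalar field $\K$ may be $\mathbb R$ or
$\mathbb C$ throughout, and the identity of a unital Banach algebra has
norm one. A \emph{dual Banach algebra with separable predual} is a Banach
algebra which is isometrically the dual of a separable Banach space and
whose product is separately weak$^*$-continuous.

\begin{theorem}\label{main}
Let $A$ be a unital Banach algebra of one of the following kinds:
\begin{enumerate}
\item a separable Banach algebra;
\item a subalgebra of $\sB(X)$ which contains the identity operator and
is closed in the strong operator topology, where $X$ is a separable
Banach space;
\item a dual Banach algebra with separable predual.
\end{enumerate}
Then there are a Banach space $E$ with separable bidual and a short-exact
sequence
\[ \{0\}\longrightarrow\sW(E)\longrightarrow\sB(E)
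\overset{\psi}{\longrightarrow}A\longrightarrow\{0\} \]
in which the homomorphism $\psi$ induces an isometric isomorphism of
$\sB(E)/\sW(E)$ onto~$A$. In case {\normalfont(iii)}, we can also arrange
that $E^{**}/E$ is reflexive and that $\psi$ has a right inverse which is
an isometric, unital homomorphism.
\end{theorem}

Since $\ell_2^\sim$ is separable and reflexive, it belongs to case~(iii).
We thus obtain a space with both properties in Theorem~\ref{LSthm}, and
now both homomorphisms have norm one. The space is constructed afresh,
and no result from \cite{read} or~\cite{LS} is used.

Let us compare Theorem~\ref{main} with the other realization theorems
known to us. Gonz\'alez, Saksman, and Tylli~\cite{GST} identified the
weak Calkin algebra of $\ell_2(J)$, where $J$ is the James space, with
the algebra of regular operators on~$\ell_2$. Most later work concerns
the \emph{Calkin algebra} $\sB(E)/\sK(E)$, where $\sK(E)$ is the ideal of
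compact operators. It is relevant here because $\sK(E)=\sW(E)$ whenever
$E^*$ has the Schur property, as is the case for the space of Argyros and
Haydon~\cite{AH}. The known Calkin algebras include the convolution
algebra $\ell_1(\N_0)$~\cite{tarbard}, algebras of diagonal
operators~\cite{MPT}, $C(K)$ for each compact metric space
$K$~\cite{motakis}, and the unitization of $\sK(c_0)$~\cite{MP}.

The closest results are recent ones of Liu and Shen. In~\cite{LiuShen1}
they realize the triangular algebras
$\bigl(\begin{smallmatrix}\K&0\\ V^*&\K\end{smallmatrix}\bigr)$, with $V$
separable, as Calkin algebras. In~\cite{LiuShen2} they do the same,
isometrically and with an isometric splitting, for the unital dual Banach
algebras whose points are separated by countably many
weak$^*$-continuous, finite-dimensional representations.

Each of these Calkin algebras falls under case (i) or~(iii) of
Theorem~\ref{main}, and those of Liu and Shen fall under~(iii). Case~(i)
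places no condition on the product, so it includes all separable unital
$C^*$-algebras. Case~(iii) requires no finite-dimensional
representations, so it includes $L_\infty[0,1]$ and all
$\mathrm{II}_1$~factors with separable predual. We stress, however, that
our ideal is $\sW(E)$, as in Theorem~\ref{LSthm}; we do not claim that
all these algebras are Calkin algebras.

Our second result shows that case~(i) extends to no larger density, and
that strong splitting cannot be added to its conclusion.

\begin{theorem}\label{sharp}\leavevmode
\begin{enumerate}
\item For every uncountable cardinal $\kappa$, there is a unital Banach
algebra of density character $\kappa$ which is isomorphic neither to
$\sB(E)/\sW(E)$ nor to $\sB(E)/\sK(E)$ for any Banach space~$E$.
\item There is a separable unital Banach algebra $A_0$ such that $\sW(E)$
is an uncomplemented subspace of $\sB(E)$ for every Banach space $E$
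whose weak Calkin algebra is isomorphic to~$A_0$.
\end{enumerate}
\end{theorem}

Hence, for an infinite cardinal $\kappa$, all unital Banach algebras of
density character $\kappa$ are weak Calkin algebras if and only if
$\kappa=\aleph_0$. No additional set-theoretic axiom is needed. Horv\'ath
and Kania~\cite{HK} found unital Banach algebras which are not Calkin
algebras of separable spaces, and Acuaviva and Acuaviva~\cite{AA} found
one which is not the Calkin algebra of any space. The latter example
excludes separable spaces by its large size. Theorem~\ref{sharp}(i)
brings the density down to~$\aleph_1$ and covers weak Calkin algebras
too.

We end this Introduction by recording the origins of the methods. Our
space is a variant of Bellenot's $J$-sum~\cite{bellenot}, which develops
constructions of James and Lindenstrauss~\cite{lindenstrauss}. The idea
of restricting the operators on $E^{**}/E$ by means of incomparable
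James-like norms is Read's. The new step is to measure the variation of
one vector-valued sequence in different norms at different scales. This
forces the induced operators on $E^{**}/E$ to be uniformly bounded for a
prescribed countable family of norms, and such a family can encode the
unit ball of~$A$. The representation of a dual Banach algebra on a
reflexive space is due to Daws~\cite{daws}; we prove the version that we
need. Oikhberg~\cite{oikhberg} has obtained an operator-space analogue of
Theorem~\ref{main}(iii), for completely bounded maps modulo $2$-summing
ones. Finally, the use of shift relations to produce a non-compact
operator with separable range appears in~\cite{AA}, and
Lemma~\ref{dichotomy} is in the same spirit.

\section{A James-like space and the proof of
Theorem~{\normalfont\ref{main}}}
\noindent
We first associate a Banach space with any countable family of equivalent
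norms and determine its bidual and its weak Calkin algebra. We then
choose the norms to suit~$A$.

Operators are bounded and linear, $B_X$ is the closed unit ball of a
Banach space $X$, and $\N_0=\N\cup\{0\}$. We regard $X$ as a subspace of
$X^{**}$, and recall that $T\in\sB(X)$ is weakly compact if and only if
$T^{**}[X^{**}]\subseteq X$.

Let $Z$ be a non-zero separable Banach space, and let $\sP$ be a
non-empty countable family of norms on $Z$, each equivalent to the given
one. Set
\begin{equation}\label{defS}
\sS=\{S\in\sB(Z): p(Sz)\le p(z)\ \text{for all}\ p\in\sP,\ z\in Z\}.
\end{equation}
List the members of $\sP$ as $p_1,p_2,\ldots$, with each occurring
infinitely often. As these norms are equivalent, we can recursively
choose positive multiples $q_i$ of $p_i$ and even numbers $m_i\in\N$ such
that, pointwise on $Z$,
\begin{equation}\label{scales}
q_{i+1}\le2^{-i}q_i\qquad\text{and}\qquad
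\sum_{l<i}m_lq_l^2\le2^{-i}m_iq_i^2\qquad(i\in\N).
\end{equation}
The first inequality gives
$\sum_{l>i}q_l^2\le\sum_{l>i}4^{1-l}q_i^2\le2^{-i}q_i^2$, and therefore
\begin{equation}\label{dominant}
\sum_{l=1}^\infty\min\{m_l,m_i\}\,q_l^2\le(1+2^{1-i})\,m_iq_i^2
\qquad(i\in\N).
\end{equation}
Until the end of the proof of Lemma~\ref{lifting}, we give $Z$ the
equivalent norm $\|z\|=(\sum_iq_i(z)^2)^{1/2}$. This has no effect
on~$\sS$.

Set $Z_0=\{0\}$. If $Z$ is reflexive, let $Z_n=Z$ for each $n\in\N$.
Otherwise, let $Z_1\subseteq Z_2\subseteq\cdots$ be finite-dimensional
subspaces with dense union in~$Z$. In both cases each $Z_n$ is reflexive.

For a sequence $x=(x_n)_{n\in\N_0}$ in $Z$ with $x_0=0$, define
\begin{align*}
v_i(x)&=\sup\biggl\{\Bigl(\sum_{j=1}^{m_i}
q_i(x_{k_j}-x_{k_{j-1}})^2\Bigr)^{1/2}:
0\le k_0\le k_1\le\cdots\le k_{m_i}\biggr\},\\
\|x\|_J&=\Bigl(\sum_{i=1}^\infty v_i(x)^2\Bigr)^{1/2}\in[0,\infty].
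\end{align*}
Then
\begin{equation}\label{basic}
\sup_n\|x_n\|\le\|x\|_J\le2\Bigl(\sum_n\|x_n\|^2\Bigr)^{1/2}.
\end{equation}
For the first inequality, take $k_0=0$ and $k_1=\cdots=k_{m_i}=n$. For
the second, discard the terms with $k_j=k_{j-1}$ and use
$q_i(y-z)^2\le2q_i(y)^2+2q_i(z)^2$. It is also immediate that
\begin{equation}\label{reparam}
\|(x_{\sigma(n)})_{n\in\N_0}\|_J\le\|x\|_J
\end{equation}
whenever $\sigma\colon\N_0\to\N_0$ is non-decreasing and $\sigma(0)=0$.

Let $Y$ be the space of sequences $x$ such that $x_n\in Z_n$ for each
$n\in\N_0$ and $\|x\|_J<\infty$. It is a Banach space, by~\eqref{basic}
and the lower semicontinuity of $\|\cdot\|_J$ under coordinatewise
convergence. For $n\in\N$ and $z\in Z_n$, let $u_n(z)\in Y$ be the
sequence whose $k^{\text{th}}$ coordinate is $0$ for $k<n$ and $z$ for
$k\ge n$. Then $\|u_n(z)\|_J=\|z\|$. We also write
$P_nx=(x_0,\ldots,x_n,0,0,\ldots)$. The space that we shall study is the
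closed subspace
\[ E=\{x\in Y:\|x_n\|\to0\ \text{as}\ n\to\infty\}. \]

\begin{lemma}\label{bidual}\leavevmode
\begin{enumerate}
\item The space $Y$ is separable. The limit $Lx=\lim_nx_n$ exists for
each $x\in Y$, and $L\colon Y\to Z$ is a surjective operator with
kernel~$E$.
\item The formula $\langle f,x\rangle=\lim_nf(P_nx)$, for $f\in E^*$ and
$x\in Y$, identifies $Y$ isomorphically with $E^{**}$ and extends the
canonical embedding of~$E$.
\item Under this identification, $x\mapsto g(x_k)$ is
weak$^*$-continuous for each $g\in Z^*$ and $k\in\N_0$. Moreover,
$P_nx\to x$ and $u_n(z)\to0$ in the weak$^*$ topology for each $x\in Y$
and $z\in\bigcup_rZ_r$.
\end{enumerate}
\end{lemma}

\begin{proof}
(i). If $x\in Y$ were not a Cauchy sequence, there would be $\delta>0$
and $k_0<k_1<\cdots$ with $q_1(x_{k_j}-x_{k_{j-1}})\ge\delta$ for
every~$j$. By~\eqref{scales}, $m_iq_i^2\ge2^iq_1^2$ for $i\ge2$. Hence
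$v_i(x)^2\ge2^i\delta^2$ for all such $i$, which is absurd. So $L$ is
defined, and $\|L\|\le1$. Since $Lu_n(z)=z$ and $\|u_n(z)\|_J=\|z\|$ for
$z\in Z_n$, the set $L[B_Y]$ is dense in $B_Z$, and therefore $L$ is
surjective.

For $x\in Y$ and $n\in\N$, put
\[ x^{(n)}=(x_{\min\{k,n\}})_{k\in\N_0}=\sum_{k=1}^nu_k(x_k-x_{k-1}). \]
Then $x-x^{(n)}=(x_{\max\{k,n\}}-x_n)_{k\in\N_0}$, so that
\[ v_i(x-x^{(n)})\le v_i(x)\qquad\text{and}\qquad
v_i(x-x^{(n)})\le\sqrt{m_i}\sup_{k,l\ge n}q_i(x_k-x_l). \]
The last expression tends to $0$ as $n\to\infty$ for fixed~$i$. By
dominated convergence, $\|x-x^{(n)}\|_J\to0$. Thus the separable spaces
$u_k[Z_k]$ span a dense subspace of~$Y$.

(ii). We have $P_nx=x^{(n)}-u_{n+1}(x_n)$. Consequently $\|P_n\|\le2$,
and $P_nx\to x$ in norm when $x\in E$. Regarding $P_n$ as an operator on
$E$, we claim that
\begin{equation}\label{shrinking}
\|f-P_n^*f\|\to0\qquad(f\in E^*).
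\end{equation}
Let $y^1,\ldots,y^r\in E$ have disjoint supports, and let $y$ be their
sum. For any $k$ and $l$, at most two of the vectors $y^s_k-y^s_l$ are
non-zero, so $q_i(y_k-y_l)^2\le2\sum_sq_i(y^s_k-y^s_l)^2$. It follows
that $\|y\|_J^2\le2\sum_s\|y^s\|_J^2$. Now suppose that
$\|f-P_n^*f\|>\delta>0$ for infinitely many~$n$. As the finitely
supported vectors are dense in $E$, we can find disjointly supported
$y^1,y^2,\ldots\in E$ with $\|y^s\|_J\le3$ and $f(y^s)>\delta$. Then
$r\delta\le3\sqrt{2r}\,\|f\|$ for every $r\in\N$. This contradiction
proves~\eqref{shrinking}.

The range of $P_n$ is isomorphic to $Z_1\oplus\cdots\oplus Z_n$, and so
it is reflexive. Hence, for $\Phi\in E^{**}$, we have
$P_n^{**}\Phi\in P_n[E]$, and $P_kP_n^{**}\Phi=P_k^{**}\Phi$ for
$k\le n$. There is therefore a unique sequence $x$ with
$P_nx=P_n^{**}\Phi$ for all~$n$. By lower semicontinuity, $x\in Y$ and
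$\|x\|_J\le2\|\Phi\|$. By~\eqref{shrinking}, $\Phi(f)=\lim_nf(P_nx)$ for
$f\in E^*$, so the operator $\Phi\mapsto x$ is injective. It is the
identity on~$E$. It is also surjective: given $x\in Y$, any weak$^*$
cluster point $\Phi$ of the bounded sequence $(P_nx)$ satisfies
$P_k^{**}\Phi=P_kx$ for each~$k$.

(iii). The first two assertions follow from the formula in~(ii). The
sequence $(u_n(z))$ is bounded, and $\langle P_k^*f,u_n(z)\rangle=0$ for
$n>k$, so the third follows from~\eqref{shrinking}.
\end{proof}

In particular, $E^{**}$ is separable and $E^{**}/E$ is isomorphic to~$Z$.
For $T\in\sB(E)$, the operator $T^{**}\in\sB(Y)$ leaves $\ker L$
invariant, so there is a unique $\Theta(T)\in\sB(Z)$ with
\[ \Theta(T)L=LT^{**}. \]
The mapping $\Theta\colon\sB(E)\to\sB(Z)$ is a unital homomorphism with
kernel $\sW(E)$. The next two lemmas determine its range, together with
the quotient norm.

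\begin{lemma}\label{rigidity}
If $T\in\sB(E)$ and $\|T\|\le1$, then $\Theta(T)\in\sS$.
\end{lemma}

\begin{proof}
Fix $r,i\in\N$, $z\in Z_r$, and $\epsilon>0$, and write $S=\Theta(T)$,
$m=m_i$, and $c=q_i(Sz)$. Take $g\in Z^*$ with $|g|\le q_i$ and
$g(Sz)=c$, and set
\[ a(n,k)=g\bigl((T^{**}u_n(z))_k\bigr)\qquad(n\ge r,\ k\in\N_0). \]
For fixed $k$, we have $\lim_na(n,k)=0$ by Lemma~\ref{bidual}(iii) and
the weak$^*$-continuity of~$T^{**}$. For fixed $n$, we have
$\lim_ka(n,k)=g(LT^{**}u_n(z))=c$. Starting from $k_0=0$, we can
therefore choose $n_1,k_1,n_2,k_2,\ldots,n_m,k_m$, in this order, such
that $r\le n_1<\cdots<n_m$, $k_0<k_1<\cdots<k_m$, and
\begin{equation}\label{staircase}
|a(n_j,k_l)|\le\epsilon\quad(l<j),\qquad\quad
|a(n_j,k_l)-c|\le\epsilon\quad(l\ge j).
\end{equation}

Let $w=\sum_{j=1}^m(-1)^{j-1}u_{n_j}(z)$. Since $m$ is even, $w$ is
finitely supported, so $w\in E$. This sequence takes only the values $0$
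and $z$, and it changes value at most $m$ times. Hence
$v_l(w)^2\le\min\{m_l,m\}q_l(z)^2$ for every $l\in\N$, and
\eqref{dominant} gives
\[ \|w\|_J^2\le(1+2^{1-i})\,m\,q_i(z)^2. \]
On the other hand, by~\eqref{staircase}, the scalar
$g((Tw)_{k_l})=\sum_j(-1)^{j-1}a(n_j,k_l)$ lies within $m\epsilon$ of
$c$ for odd $l$ and within $m\epsilon$ of $0$ for even~$l$. Thus
$q_i((Tw)_{k_l}-(Tw)_{k_{l-1}})\ge c-2m\epsilon$ for $1\le l\le m$, and
so
\[ \sqrt m\,(c-2m\epsilon)\le v_i(Tw)\le\|Tw\|_J\le\|w\|_J
\le\sqrt m\,(1+2^{1-i})^{1/2}q_i(z). \]
Letting $\epsilon\to0$, we obtain $p_i(Sz)\le(1+2^{1-i})^{1/2}p_i(z)$.
Each $p\in\sP$ equals $p_i$ for infinitely many $i$, so $p(Sz)\le p(z)$.
As $\bigcup_rZ_r$ is dense in $Z$, the result follows.
\end{proof}

\begin{lemma}\label{lifting}
For each $S\in\sS$ and $\epsilon>0$, there is $T\in\sB(E)$ with
$\Theta(T)=S$ and $\|T\|\le1+\epsilon$. If $Z$ is reflexive, then we may
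take $Tx=(Sx_n)_{n\in\N_0}$, and $\|T\|\le1$.
\end{lemma}

\begin{proof}
Suppose that $R\in\sB(Y)$ satisfies $LR=SL$, and that each coordinate of
$Rx$ depends on just one coordinate of~$x$. Then $R$ restricts to an
operator $T$ on~$E$. By Lemma~\ref{bidual}(iii),
\[ g((T^{**}x)_k)=\lim_ng((RP_nx)_k)=g((Rx)_k)
\qquad(x\in Y,\ g\in Z^*,\ k\in\N_0). \]
Hence $T^{**}=R$ and $\Theta(T)=S$. It remains to find such an $R$ of the
right norm.

Since $S$ is contractive for each $q_i$, we have
$\|(Sx_n)_n\|_J\le\|x\|_J$. When $Z$ is reflexive, $Rx=(Sx_n)_n$ belongs
to $Y$, and we are done.

Otherwise each $Z_k$ is finite-dimensional. By perturbing the images of a
basis of $Z_k$, we find integers $0=r_0<r_1<\cdots$ and linear mappings
$S_k\colon Z_k\to Z_{r_k}$ such that
$\|S_kz-Sz\|\le2^{-k-1}\epsilon\|z\|$ for $z\in Z_k$ and $k\in\N_0$.
By~\eqref{basic},
\[ \|(S_kx_k)_k\|_J\le\|(Sx_k)_k\|_J+\|(S_kx_k-Sx_k)_k\|_J
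\le(1+\epsilon)\|x\|_J\qquad(x\in Y). \]
Let $\sigma(n)=k$ for $r_k\le n<r_{k+1}$, and define
$(Rx)_n=S_{\sigma(n)}x_{\sigma(n)}$. This vector lies in
$Z_{r_{\sigma(n)}}\subseteq Z_n$, so \eqref{reparam} shows that
$R\in\sB(Y)$ with $\|R\|\le1+\epsilon$. Finally, $LR=SL$ because
$\sigma(n)\to\infty$.
\end{proof}

We can now establish the general result behind Theorem~\ref{main}.

\begin{proposition}\label{realize}
Let $A$ be a unital Banach algebra, let $X$ be a separable Banach space,
and let $\pi\colon A\to\sB(X)$ be an injective, contractive, unital
homomorphism such that $\pi[B_A]$ is closed in the strong operator
topology. Then there are a Banach space $E$, with $E^{**}$ separable and
$E^{**}/E$ isomorphic to $\ell_2(X)$, and a surjective homomorphism
$\psi\colon\sB(E)\to A$ with kernel $\sW(E)$ such that
\begin{equation}\label{quotientnorm}
\|a\|=\inf\{\|T\|:T\in\sB(E),\ \psi(T)=a\}\qquad(a\in A).
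\end{equation}
If $X$ is reflexive, then $\psi$ has a right inverse which is an
isometric, unital homomorphism.
\end{proposition}

\begin{proof}
Let $Z=\ell_2(X)$, and define an injective, contractive, unital
homomorphism $\Pi\colon A\to\sB(Z)$ by
$\Pi(a)(\xi_k)_k=(\pi(a)\xi_k)_k$. For $z\in Z$ and $n\in\N$, the set
\[ C_{z,n}=\Pi[B_A]z+\tfrac1nB_Z \]
is a bounded, absolutely convex neighbourhood of $0$, so its Minkowski
functional is an equivalent norm on~$Z$. Let $\sP$ consist of these
norms, where $n\in\N$ and $z$ ranges over a fixed countable dense subset
of~$Z$. We claim that the set~\eqref{defS} is
\begin{equation}\label{Sisball}
\sS=\Pi[B_A].
\end{equation}

For $a\in B_A$, the operator $\Pi(a)$ maps each $C_{z,n}$ into itself, so
it belongs to~$\sS$. Conversely, let $S\in\sS$. For $z$ in the chosen
dense set and each $n\in\N$, we have $z\in C_{z,n}$, and hence
$Sz\in\overline{C_{z,n}}$. Thus the Lipschitz function
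$z\mapsto\inf_{a\in B_A}\|Sz-\Pi(a)z\|$ vanishes on a dense set, which
gives
\begin{equation}\label{local}
Sz\in\overline{\Pi[B_A]z}\qquad(z\in Z).
\end{equation}
In particular, $S$ preserves every closed subspace which is invariant
under $\Pi[A]$. The coordinate copies of $X$ are such subspaces, so
$S(\xi_k)_k=(S_k\xi_k)_k$ for some $S_k\in\sB(X)$. The subspaces
$\{(\xi_j)_j:\xi_1=\xi_k\}$ are also invariant, so $S_k=S_1$ for
every~$k$. Applying~\eqref{local} to the vectors
$(\xi_1,\ldots,\xi_k,0,0,\ldots)$, we see that $S_1$ lies in the strong
closure of $\pi[B_A]$. By hypothesis, $S_1=\pi(a)$ for some $a\in B_A$.
This proves~\eqref{Sisball}.

Let $E$ be the space associated with $Z$ and~$\sP$. By
Lemma~\ref{rigidity} and~\eqref{Sisball}, $\psi=\Pi^{-1}\circ\Theta$ is a
well-defined, contractive homomorphism with kernel $\sW(E)$. By
Lemma~\ref{lifting}, it is surjective and satisfies~\eqref{quotientnorm}.

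If $X$ is reflexive, then so is~$Z$. By Lemma~\ref{lifting}, the formula
$\rho(a)x=(\Pi(a)x_n)_n$ defines a contractive, unital homomorphism
$\rho\colon A\to\sB(E)$ with $\psi(\rho(a))=a$. It is isometric because
$\psi$ is contractive.
\end{proof}

For case~(iii) we need the following result of Davis, Figiel, Johnson,
and Pe\l czy\'nski \cite[Lemma~1]{DFJP}. Let $W$ be a weakly compact,
absolutely convex subset of a Banach space $V$, and let $|\cdot|_n$ be
the Minkowski functional of $2^nW+2^{-n}B_V$. Then
\begin{equation}\label{dfjp}
X=\Bigl\{f\in V:\|f\|_X=\Bigl(\sum_{n=1}^\infty|f|_n^2\Bigr)^{1/2}
<\infty\Bigr\}
\end{equation}
is a reflexive Banach space containing $W$, and the inclusion $X\to V$ is
bounded.

\begin{proof}[Proof of Theorem~{\normalfont\ref{main}}]
It suffices to supply a homomorphism $\pi$ as in
Proposition~\ref{realize}, with $X$ reflexive in case~(iii).

(i). Take $X=A$ and $\pi(a)b=ab$. Suppose that $(a_\lambda)$ is a net in
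$B_A$ and that $\pi(a_\lambda)\to S$ strongly. Then
$a_\lambda=\pi(a_\lambda)1$ converges in norm to $a=S1$, so $a\in B_A$
and $S=\pi(a)$.

(ii). Take $\pi$ to be the inclusion mapping.

(iii). Let $V$ be the separable predual of $A$, viewed as the space of
weak$^*$-continuous functionals on~$A$. For $a,b\in A$ and $f\in V$, set
$(a\cdot f)(b)=f(ba)$. Since the product is separately
weak$^*$-continuous, this makes $V$ a unital left $A$-module with
$\|a\cdot f\|\le\|a\|\,\|f\|$, and $a\mapsto a\cdot f$ is
weak$^*$-to-weak continuous for each $f\in V$. Choose a dense sequence
$(f_k)$ in $B_V$, and let
\[ W=\Bigl\{\sum_{k=1}^\infty2^{-k}a_k\cdot f_k:
a_1,a_2,\ldots\in B_A\Bigr\}. \]
This set is absolutely convex. It is weakly compact, being a continuous
image of the compact space $(B_A,\text{weak}^*)^{\N}$. Define $X$
by~\eqref{dfjp}.

Each $a\in B_A$ maps $W$ into $W$ and $B_V$ into $B_V$, so it acts
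contractively for every~$|\cdot|_n$. Hence $\pi(a)f=a\cdot f$ defines a
contractive, unital homomorphism $\pi\colon A\to\sB(X)$. It is injective
because $f_k\in X$ and $(\pi(a)f_k)(1)=f_k(a)$ for each~$k$.

Since $B_X$ is weakly compact, the weak topologies of $X$ and $V$ agree
on it. As $V$ is separable, $B_X$ is separable in this topology, and
therefore $X$ is separable. It also follows that, for $f\in B_X$, the
mapping $a\mapsto\pi(a)f$ is continuous from $(B_A,\text{weak}^*)$ into
$(X,\text{weak})$. Thus $\pi[B_A]$ is compact in the weak operator
topology, and hence closed in the strong operator topology.
\end{proof}

\begin{note}
Left multiplication on $\ell_2^\sim$ remains a contractive representation
when the underlying space is given the Hilbert norm of
$\ell_2\oplus_2\K$. Using this space as $X$ in
Proposition~\ref{realize}, we get an isometric version of
Theorem~\ref{LSthm} in which $E^{**}/E$ is isomorphic to a Hilbert space,
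as it is for Read's space.
\end{note}

\section{Two obstructions and the proof of
Theorem~{\normalfont\ref{sharp}}}
\noindent
Both parts of Theorem~\ref{sharp} rest on one separable algebra~$A_0$. We
first list the classical results that we need. A Banach space is
\emph{weakly compactly generated} (WCG) if it is the closed linear span
of a weakly compact set.
\begin{itemize}
\item[(F1)] Let $V$ be a Banach space containing no copy of $c_0$, and
suppose that the sums $\sum_{n\in M}y_n$, for finite $M\subseteq\N$, form
a bounded subset of~$V$. Then $\sum_n\lambda_ny_n$ converges for every
$(\lambda_n)\in\ell_\infty$~\cite{BP}.
\item[(F2)] If $V^*$ contains a copy of $c_0$, then $V$ contains a
complemented copy of $\ell_1$~\cite{BP}.
\item[(F3)] Each separable subspace of a WCG space is contained in a
separable, complemented subspace~\cite{AL}. By Sobczyk's theorem, each
copy of $c_0$ in a WCG space is therefore complemented.
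\item[(F4)] Each operator from $\ell_\infty$ into a separable Banach
space is weakly compact~\cite{groth53}.
\item[(F5)] An operator $T$ on $V$ is weakly compact if and only if
$\lim_m\lim_nf_m(Tx_n)=\lim_n\lim_mf_m(Tx_n)$ for all sequences $(x_n)$
in $B_V$ and $(f_m)$ in $B_{V^*}$ for which both sides
exist~\cite{groth52}.
\item[(F6)] The analytic subsets of Polish spaces include the Borel sets
and are stable under countable unions, countable intersections, and
continuous images and preimages. Each uncountable analytic set contains a
non-empty perfect set \cite[Sections~14 and~29]{kechris}.
\end{itemize}

Write $\ell_1$ as the $\ell_1$-sum of countably many copies of itself.
Let $s_n\in\sB(\ell_1)$ be the embedding onto the $n^{\text{th}}$
summand, and let $t_n\in\sB(\ell_1)$ be the $n^{\text{th}}$ coordinate
mapping. Then, for all $n,N\in\N$ and all scalars $\lambda_j$,
\begin{equation}\label{shifts}
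\|s_n\|=1,\qquad t_ns_n=1,\qquad
\Bigl\|\sum_{j=1}^N\lambda_jt_j\Bigr\|=\max_{j\le N}|\lambda_j|.
\end{equation}
Let $A_0$ be the closed, unital subalgebra of $\sB(\ell_1)$ generated by
these operators. It is separable. In the rest of the paper, $\sJ$ stands
for either $\sW$ or~$\sK$, and $E$ is an arbitrary Banach space.

\begin{lemma}\label{dichotomy}
Suppose that there is a continuous, unital homomorphism
$\phi\colon A_0\to\sB(E)/\sJ(E)$. Then $E$ is WCG or contains a
complemented copy of~$\ell_1$.
\end{lemma}

\begin{proof}
Fix $C>\|\phi\|$. By~\eqref{shifts}, we can choose operators $S_n$,
$T_n$, and $R_M$ of norm at most $C$ which represent $\phi(s_n)$,
$\phi(t_n)$, and $\phi(\sum_{n\in M}t_n)$, respectively, for $n\in\N$ and
finite $M\subseteq\N$. The countably many operators
\[ I_E-T_nS_n\qquad\text{and}\qquad R_M-\sum_{n\in M}T_n \]
are weakly compact. Enumerate them as $W_1,W_2,\ldots$, and let $G$ be
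the closed linear span of their ranges. Then $G$ is generated by the
relatively weakly compact set
$\bigcup_jj^{-1}(1+\|W_j\|)^{-1}W_j[B_E]$. So $E$ is WCG if $G=E$.

Otherwise, take $f\in E^*$ of norm one which vanishes on $G$, and put
$f_n=f\circ T_n$. Then $f_n\circ S_n=f$, so $\|f_n\|\ge1/C$, whereas
$\|\sum_{n\in M}f_n\|=\|f\circ R_M\|\le C$ for every finite~$M$. By~(F1),
$E^*$ contains a copy of $c_0$, and (F2) completes the proof.
\end{proof}

We shall also need a measure of the failure of an operator to lie in
$\sJ$ which is simple from the point of view of descriptive set theory.
For a separable Banach space $F$ and $r\in\N$, let $\sB_r(F)$ be the set
of operators on $F$ of norm at most~$r$. It is a Polish space in the
strong operator topology.

\begin{lemma}\label{seminorm}
Let $F$ be a separable Banach space. There is a seminorm $\gamma$ on
$\sB(F)$ with kernel $\sJ(F)$ such that:
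\begin{enumerate}
\item $\gamma(T)\le2\|T\|$ and $\gamma(ST)\le\|S\|\gamma(T)$ for all
$S,T\in\sB(F)$;
\item the set $\{T\in\sB_r(F):\gamma(G(T-R))>\epsilon\}$ is analytic for
all $G,R\in\sB(F)$, $r\in\N$, and $\epsilon>0$.
\end{enumerate}
\end{lemma}

\begin{proof}
Give $B_F$ the norm topology and $B_{F^*}$ the weak$^*$ topology, so that
$\Omega=B_F^{\N}\times B_{F^*}^{\N}$ is Polish. For
$\omega=((x_n),(f_m))\in\Omega$, set
\[ \gamma(T,\omega)=\begin{cases}
\bigl|\lim_m\lim_nf_m(Tx_n)-\lim_n\lim_mf_m(Tx_n)\bigr|
&\text{if}\ \sJ=\sW,\\
\lim_m\lim_n\|Tx_m-Tx_n\|&\text{if}\ \sJ=\sK,
\end{cases} \]
provided that all the limits involved exist, and set $\gamma(T,\omega)=0$
otherwise. Let $\gamma(T)=\sup_{\omega}\gamma(T,\omega)$.

By passing to subsequences, we can make the limits exist for any finite
number of operators, without changing the iterated limits which already
exist. Hence $\gamma$ is a seminorm and (i) holds; for the second
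inequality when $\sJ=\sW$ and $S\ne0$, replace $f_m$ with
$S^*f_m/\|S\|$. The kernel is $\sJ(F)$ by~(F5) when $\sJ=\sW$. When
$\sJ=\sK$, the same is true because $T$ is non-compact if and only if
$T[B_F]$ contains an infinite, uniformly separated set.

Finally, $(T,\omega)\mapsto\gamma(G(T-R),\omega)$ is a Borel function on
$\sB_r(F)\times\Omega$, because it is built from iterated limits of
continuous functions. The set in~(ii) is thus the projection of a Borel
set.
\end{proof}

\begin{proof}[Proof of Theorem~{\normalfont\ref{sharp}}]
(i). Choose $D\subseteq[0,1]$ of cardinality $\aleph_1$ containing no
non-empty perfect set, for instance a subset of a Bernstein set. By~(F6),
$D$ is not analytic. We attach $\kappa$ many intervals to $[0,1]$ at each
point of~$D$. More precisely, let $\Gamma=D\times\kappa$, write
$d(\alpha)$ for the first coordinate of $\alpha\in\Gamma$, and let $K$ be
the set of points $(t,(x_\alpha))\in[0,1]\times[0,1]^\Gamma$ such that
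\[ x_\alpha x_\beta=0\quad(\alpha\ne\beta)\qquad\text{and}\qquad
(t-d(\alpha))x_\alpha=0\quad(\alpha\in\Gamma). \]
Then $K$ is compact and path-connected. Denote its coordinate functions
$t$ and $x_\alpha$ by $h$ and $h_\alpha$, respectively.

Let $A=C(K,A_0)$. This algebra contains $A_0$ as the constant functions
and $C(K)$ as a central subalgebra. The polynomials in the coordinate
functions with coefficients in $A_0$ are dense in $A$, and
$\|h_\alpha-h_\beta\|=1$ for $\alpha\ne\beta$. Hence $A$ has density
character~$\kappa$. Assume that $\psi\colon\sB(E)\to A$ is a continuous,
surjective homomorphism with kernel $\sJ(E)$. We shall reach a
contradiction by showing that $D$ is analytic.

First, there is a projection $P$ on $E$ whose range $F$ is separable and
satisfies $I_F\notin\sJ(F)$. This is clear if $E$ contains a complemented
copy of~$\ell_1$. Otherwise $E$ is WCG by Lemma~\ref{dichotomy}. Since
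$I_E\notin\sJ(E)$, there is a separable, closed subspace of $E$ which is
non-reflexive (if $\sJ=\sW$) or infinite-dimensional (if $\sJ=\sK$), and
we apply~(F3) to it.

The idempotent $e=\psi(P)$ is non-zero. Each of its values is either $0$
or of norm at least one, and $K$ is connected, so $e$ vanishes nowhere.
Regarding $TP$ as an operator on $E$ for $T\in\sB(F)$, we obtain a
continuous homomorphism $\theta\colon T\mapsto\psi(TP)$ from $\sB(F)$
onto the Banach algebra $eAe$, with kernel $\sJ(F)$. Hence
$\nu(\theta(T))=\gamma(T)$ defines a norm $\nu$ on $eAe$. By
Lemma~\ref{seminorm}(i) and the Open Mapping Theorem, there is $C>0$ such
that
\begin{equation}\label{nu}
\nu(a)\le C\|a\|\qquad\text{and}\qquad\nu(ba)\le C\|b\|\nu(a)
\qquad(a,b\in eAe).
\end{equation}

Let $Q$ be a countable dense subset of~$A_0$. Let $\mathscr G$ be a
countable set of continuous functions $[0,1]\to[0,1]$ such that, for each
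$t\in[0,1]$ and each neighbourhood $U$ of $t$, some $g\in\mathscr G$
equals $1$ at $t$ and vanishes outside~$U$; piecewise linear functions
with rational vertices will do. We claim that $t\in[0,1]$ belongs to $D$
if and only if there are $a\in eAe$ and $\epsilon>0$ such that
\begin{equation}\label{criterion}
\nu\bigl((g\circ h)(a-ebe)\bigr)>\epsilon\quad\text{for all}\ b\in Q\
\text{and all}\ g\in\mathscr G\ \text{with}\ g(t)=1.
\end{equation}

Suppose that $t\notin D$, so that $h^{-1}[\{t\}]$ consists of a single
point~$k$. Let $a\in eAe$ and $\epsilon>0$. Since $a(k)=e(k)a(k)e(k)$, we
can choose $b\in Q$ so close to $a(k)$ that the compact set
$M=\{k'\in K:\|(a-ebe)(k')\|\ge\epsilon/C\}$ omits~$k$. Then
$t\notin h[M]$, so some $g\in\mathscr G$ equals $1$ at $t$ and vanishes
on $h[M]$. Now $\|(g\circ h)(a-ebe)\|\le\epsilon/C$, and
\eqref{criterion} fails by~\eqref{nu}.

Suppose instead that $t\in D$, and assume that \eqref{criterion} fails
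for all $a$ and~$\epsilon$. As $e$ vanishes nowhere,
$\nu(h_\alpha^2e)>0$ for every $\alpha\in\Gamma$. Hence there are
$\delta>0$ and an uncountable set $\Delta\subseteq\{t\}\times\kappa$ such
that $\nu(h_\alpha^2e)>\delta$ for $\alpha\in\Delta$. Put
$\epsilon=\delta/(2C\|e\|)$. For each $\alpha\in\Delta$, there is a pair
$(b,g)\in Q\times\mathscr G$ with $g(t)=1$ and
\[ \nu\bigl((g\circ h)(h_\alpha e-ebe)\bigr)\le\epsilon. \]
Two distinct elements $\alpha,\beta\in\Delta$ must share the same pair.
We have $(g\circ h)h_\alpha=h_\alpha$ and $(g\circ h)h_\beta=h_\beta$,
because $h=t$ wherever $h_\alpha$ or $h_\beta$ is non-zero. Subtraction
therefore gives $\nu((h_\alpha-h_\beta)e)\le2\epsilon$. Since
$h_\alpha h_\beta=0$, it follows from~\eqref{nu} that
\[ \delta<\nu(h_\alpha^2e)
=\nu\bigl(h_\alpha e\cdot(h_\alpha-h_\beta)e\bigr)
\le2C\|e\|\epsilon=\delta. \]
This contradiction proves the claim.

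For $g\in\mathscr G$ and $b\in Q$, choose $G_g,R_b\in\sB(F)$ with
$\theta(G_g)=(g\circ h)e$ and $\theta(R_b)=ebe$. By the claim, $D$ is the
union over $r\in\N$ of the projections onto $[0,1]$ of the sets
\[ \bigcap_{(b,g)\in Q\times\mathscr G}
\bigl\{(t,T)\in[0,1]\times\sB_r(F):
g(t)\ne1\ \text{or}\ \gamma(G_g(T-R_b))>1/r\bigr\}. \]
These sets are analytic by Lemma~\ref{seminorm}(ii) and~(F6). Hence so is
$D$, contrary to its choice.

(ii). Let $\psi\colon\sB(E)\to A_0$ be a continuous, surjective
homomorphism with kernel $\sW(E)$. If $F$ is a complemented subspace of
$E$, then $\sB(F)/\sW(F)$ is isomorphic to $eA_0e$ for an idempotent $e$,
as above, and so it is separable. This excludes $F\cong\ell_1$ and
$F\cong c_0$. Indeed, on $\ell_1$ and $c_0$ every weakly compact operator
is compact, and the coordinate projections given by an uncountable almost
disjoint family of infinite subsets of $\N$ are at mutual distance one
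modulo the compact operators. Therefore $E$ is WCG by
Lemma~\ref{dichotomy}, and it contains no copy of $c_0$ by~(F3).

Assume that $\sW(E)$ is complemented in $\sB(E)$, so that $\psi$ has a
bounded, linear right inverse~$\rho$. By~\eqref{shifts},
\[ \Bigl\|\sum_{n=1}^N\lambda_n\rho(t_n)\Bigr\|
\le\|\rho\|\,\|\lambda\|_\infty
\qquad(N\in\N,\ \lambda=(\lambda_n)\in\ell_\infty). \]
Hence (F1) allows us to define an operator
$U\colon\ell_\infty\to\sB(E)$ by
$U(\lambda)x=\sum_n\lambda_n\rho(t_n)x$. The operator
$\psi U\colon\ell_\infty\to A_0$ sends the $n^{\text{th}}$ unit vector to
$t_n$, so it is isometric on $c_0$ by~\eqref{shifts}. It is therefore not
weakly compact, which contradicts~(F4).
\end{proof}

\end{document}
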